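\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\QEDA}{\null\nobreak\hfill\ensuremath{\square}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zs}{\mathcal{Z}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\pf}[1]{\medskip\noindent\emph{Proof of #1.}}
\newcommand{\prt}[1]{\medskip\noindent\underline{Part #1.}}

\title{A Constant-Factor Approximation for Min-Max Disjoint Paths and Train Routing in Series-Parallel Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of choosing $k$ edge-disjoint paths from one origin to one destination so that the longest is as short as possible. For series-parallel networks, the best known approximation ratio is $O(\log k)$, due to \cite{bhaskar}. We give a deterministic polynomial-time $(36+\eps)$-approximation. The same guarantee follows for routing trains with a minimum headway. The main step turns an integral flow into short disjoint paths, provided that the length it uses is covered by a fractional routing that is short on average. This step builds on an idea from the theory of carpooling markets: sort the users by their sensitivity to travel time, and serve them greedily. We also give an approximation scheme that runs in quasi-polynomial time for all $k$, and in polynomial time when $k$ is at most logarithmic in the size of the network.
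\end{abstract}

\section{Introduction}\label{sec:intro}

When several vehicles cross a network on separate tracks, the operation often ends only when the last one arrives. The planner must then minimize the longest travel time. Minimizing the total travel time is a minimum cost flow problem, but its solution may place nearly all of the delay on one vehicle. The min-max objective leads to the \emph{min-max disjoint paths} problem, which has been studied since \cite{li}.

In \cite{bhaskar}, Bhaskar, Eickhoff, Kauther, Matuschke, Peis and Vargas Koch show that approximating this problem is equivalent to approximating the makespan of trains that must keep a minimum headway. They observe that for $k$ paths in an acyclic network there is no $\log^{1-\eps}k$-approximation unless $\mathsf{NP}\subseteq\mathsf{QP}$. For series-parallel networks they give an $O(\log k)$-approximation, which is the best ratio we know of. Their work leaves open whether the ratio must grow with $k$ on these networks. We show that it need not.

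We make three contributions for series-parallel networks with $n$ edges: (1) We give a polynomial-time $(36+\eps)$-approximation for min-max disjoint paths, and hence for train routing; (2) We give a $(1+\eps)$-approximation that runs in quasi-polynomial time for every $k$, and in polynomial time for $k=O(\log n)$; and (3) We prove that an integral flow that decomposes fractionally into paths of length at most $T$ also decomposes integrally into paths of length at most $8T$.

There are two difficulties. First, it is unsafe to balance path lengths inside a sub-network. A path that has become long elsewhere may need a very short way through, and balancing destroys such ways. Second, the natural linear relaxation has an unbounded integrality gap.

Our starting point is an idea of Amin, Jaillet and Wu \cite{amin}. To prove that a carpooling market on a series-parallel network has an equilibrium, they sort the rider groups by their sensitivity to travel time and assign them, in that order, to greedily chosen routes. Linear programming duality then supplies the prices. Our problem has no given sensitivities, but the dual multipliers of the individual length constraints play their role. Thus, to meet many length constraints at once, it is enough to serve every priority order well (Sec.~\ref{sec:sorting}). Greedy routes also suggest how to join sub-networks in series: short with short, and long with long. This is the opposite of balancing, and it preserves the short ways through.

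In Sec.~\ref{sec:round}, we join paths in this manner until their length passes a threshold. We then freeze such a path and reserve short continuations for it. A fractional routing, which we call a guide, tells us which continuations to reserve. The outcome is that any integral flow with a guide yields equally many short disjoint paths. In Sec.~\ref{sec:scheme}, we give the approximation scheme. In Sec.~\ref{sec:constant}, we use it to strengthen the linear relaxation on sub-networks that carry few paths. We then round the relaxation to an integral flow that has a guide.

\subsection*{Related literature}
\noindent\textbf{Min-max disjoint paths.} For two paths, the problem is strongly NP-hard in general digraphs and weakly NP-hard in acyclic ones \cite{li}. For fixed $k$, acyclic networks admit a fully polynomial approximation scheme \cite{fleischer}. When $k$ is part of the input, the problem is strongly NP-hard already on a series of bundles of parallel edges. That case has a $2$-approximation \cite{hsu} and a polynomial-time approximation scheme \cite{das}. The hardness bound for acyclic networks comes from multi-level bottleneck assignment \cite{dokka}. Besides their logarithmic ratio, the authors of \cite{bhaskar} prove a ratio that grows with the number of alternations between series and parallel composition. Our ratio depends on neither parameter.

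\noindent\textbf{Greedy flows and rounding.} The optimality of greedy flows on series-parallel networks is due to \cite{bein}, and \cite{amin} extends it to users with different values of time. We prove the forms of the sorting argument that we need. Two of our rounding steps adapt classical tools from scheduling: the forest structure of extreme points \cite{lst}, and the division of a sorted fractional assignment into unit slots \cite{st}. The approximation scheme uses the balancing of expression trees from \cite{brent}.

\section{A Routing Model}\label{sec:model}

\subsection{Network, Passages, and Flows}
A directed network with a source and a sink is \emph{series-parallel} if it is a single edge, or if it is built from two series-parallel networks $A$ and $B$ in one of two ways. The series composition $A\circ B$ identifies the sink of $A$ with the source of $B$. The parallel composition $A\parallel B$ identifies the two sources and the two sinks.

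Let $G$ be such a network, with edge set $E$, $n=|E|$, and rational lengths $\ell_e\ge0$. We fix a binary decomposition tree of $G$, which can be found in linear time \cite{valdes}. Its nodes are called \emph{components}, and we identify each component with its edge set. Two components are either nested or disjoint.

A \emph{passage} of a component $H$ is a directed path in $H$ from its source to its sink. A \emph{path} means a passage of $G$, and \emph{disjoint} means edge-disjoint. If $A\circ B$ or $B\circ A$ is a component and $K\subseteq A$, then $B$ is a \emph{side component} of the component $K$. The side components of $K$ are pairwise disjoint. A \emph{frame} of $K$ consists of one passage of each side component of $K$. The paths that meet $K$ are exactly the unions of a frame of $K$ and a passage of $K$.

A \emph{flow} $y$ in $H$ is a nonnegative combination of the incidence vectors $\chi_P$ of passages $P$ of $H$. For a component $K\subseteq H$, let $y_K$ be the total weight of the passages that meet $K$. The \emph{value} of the flow is $y_H$. We have
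\begin{equation}\label{eq:flow}
y_{A\circ B}=y_A=y_B,\qquad y_{A\parallel B}=y_A+y_B .
\end{equation}
Conversely, any nonnegative numbers that satisfy \eqref{eq:flow} define a flow. A flow is \emph{feasible} if $y_e\le1$ for all edges $e$. We write $\ell_K(y)=\sum_{e\in K}\ell_ey_e$ and $\ell(y)=\ell_G(y)$. For a vector $v$ and an index set $J$, we write $v(J)=\sum_{i\in J}v_i$. Flows are in $G$ unless we say otherwise.

\subsection{Min-Max Routing}
\begin{definition}
Given $G$ and an integer $k$, the \emph{min-max disjoint paths} problem asks for $k$ disjoint paths $P_1,\dots,P_k$ that minimize $\max_i\ell(P_i)$. The optimal value is denoted by $\OPT$.
\end{definition}
We assume that $k$ disjoint paths exist, so $k\le n$. The version with internally vertex-disjoint paths reduces to this one: insert an edge of length zero at each series composition.

In the \emph{train routing} problem of \cite{bhaskar}, we are given a number of identical trains, encoded in binary, and a headway $\Delta$. Each train is assigned a path and an entry time for every edge of that path. It needs time $\ell_e$ to traverse $e$, and it may wait at vertices. Two trains that use the same edge must enter it at least $\Delta$ apart. The goal is to minimize the last arrival time.

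\section{Sorting and Duality}\label{sec:sorting}

This section gives three lemmas on meeting individual budgets. Their proofs are in Appendix~\ref{apx:sorting}. The first is the form in which we use the idea of \cite{amin}.

\begin{lemma}\label{lem:prefix}
Let $X$ be a finite set, $b\in\mathbb{R}^X$, and $\mathcal{V}\subseteq\mathbb{R}^X$ a compact convex set. Suppose that for every ordering of $X$ there is $v\in\mathcal{V}$ with $v(J)\le b(J)$ for every prefix $J$ of the ordering. Then some $v\in\mathcal{V}$ satisfies $v\le b$.
\end{lemma}

A \emph{list} is a nondecreasing sequence $a(1),a(2),\dots$ of nonnegative numbers. Define
\[
\Phi_a(x)=\int_0^x a(\lceil s\rceil)\,ds .
\]
This is the least cost of buying mass $x$ when entry $i$ offers one unit at price $a(i)$. The function $\Phi_a$ is convex and nondecreasing.

\begin{lemma}\label{lem:list}
Suppose that each agent $e\in X$ has a mass $x_e\ge0$ and a budget $b_e$. Let $a$ be a list with at least $x(X)$ entries such that $\Phi_a(x(J))\le b(J)$ for all $J\subseteq X$. Then there are numbers $\xi_{e,i}\ge0$ with
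\[
\sum_i\xi_{e,i}=x_e,\qquad \sum_e\xi_{e,i}\le1,\qquad \sum_i\xi_{e,i}\,a(i)\le b_e .
\]
\end{lemma}

The next lemma gives integral assignments from many lists at once. Its error does not depend on the number of lists.

\begin{lemma}\label{lem:pools}
For each index $p$ in a finite set, let $X_p\subseteq X$, and let $a_p$ be a list of exactly $|X_p|$ entries in $[0,\lambda]$. Suppose that
\[
\sum_p\Phi_{a_p}(|J\cap X_p|)\le b\,|J|,\qquad\forall J\subseteq X .
\]
Then we can compute in polynomial time a bijection between $X_p$ and the entries of $a_p$, for each $p$, such that the entries given to each agent sum to at most $b+\lambda$.
\end{lemma}

\section{Existence of Short Disjoint Paths}\label{sec:round}

We look for a fractional certificate that short disjoint paths exist. The following example shows that a feasible flow on short paths is not enough.

\begin{example}\label{ex:gap}
{\normalfont Let $H$ be a series of $N$ pairs of parallel edges, where each pair has lengths $0$ and $1$. Give weight $1/N$ to each of the $N+1$ passages of length at most $1$. This is a feasible flow of value $1+1/N$. Thus, $N$ parallel copies of $H$ carry a feasible flow of value $k=N+1$ on paths of length at most $1$. However, among any $k$ disjoint paths, two lie in the same copy and use all of its edges. Hence $\OPT\ge N/2$.}
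\end{example}

Our certificate has two parts. An integral flow fixes the number of paths. A fractional routing provides a short route through every unit of length that this flow uses.

\begin{definition}[Guide]\label{def:guide}
Let $F$ be an integral feasible flow, let $\alpha>\beta>0$, and put $w_e=\ell_eF_e/\alpha$. An \emph{$(\alpha,\beta)$-guide} for $F$ is a family of flows $(y^e)_{e\in E}$ such that $\sum_e y^e$ is feasible and
\[
y^e_G=y^e_e=w_e,\qquad \ell(y^e)\le\beta w_e,\qquad\forall e\in E .
\]
\end{definition}

All of $y^e$ passes through $e$, and its average length is at most $\beta$. It may use edges outside the support of $F$. If a guide exists, it can be found by linear programming.

\begin{theorem}\label{thm:round}
Given an integral feasible flow $F$ of value $k$ with an $(\alpha,\beta)$-guide, we can compute in polynomial time $k$ disjoint paths, each of length at most $4\alpha+4\beta$.
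\end{theorem}

The proof has three parts. Firstly, we describe a bottom-up construction and its invariants. Secondly, we show how to reserve continuations for long paths so that the invariants survive. Finally, we distribute these continuations using Lemma~\ref{lem:pools}. The proofs of the lemmas are in Appendix~\ref{apx:round}.

\prt{1} For each component $H$, we construct three kinds of pairwise disjoint objects inside $H$:
\begin{itemize}
\item \emph{Free passages.} These are passages of $H$ of length at most $2\alpha$.
\item \emph{Cores.} A core is a passage of some component $K\subseteq H$, called its \emph{birthplace}, of length at most $4\alpha$. The number of cores in $H$ is $c_H$.
\item \emph{Pools.} For each series component inside $H$, with children $A$ and $B$ taken in either order, the pool $(A,B)$ consists of $c_A$ passages of $B$. They are reserved for the cores in $A$.
\end{itemize}
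Let $a_H$ be the sorted list of the lengths of the free passages, followed by infinitely many \emph{padding} entries equal to $2\alpha$. Write $\Phi_H=\Phi_{a_H}$ and $r^+=\max\{r,0\}$. We maintain two invariants:
\begin{itemize}
\item[(I1)] $H$ has at least $(F_H-c_H)^+$ free passages, and
\[
2\alpha c_H+\Phi_H\big((F_H-c_H)^+\big)\le\ell_H(F).
\]
\item[(I2)] For every $J\subseteq E\setminus H$,
\[
\Phi_H\Big(\sum_{e\in J}y^e_H\Big)\le\sum_{e\in J}\ell_H(y^e).
\]
\end{itemize}
By (I1), we have as many objects as $F$ has paths, and every core is paid for by the length of $F$. In particular,
\begin{equation}\label{eq:two}
2c_H\le w(H).
\end{equation}
By (I2), the free passages can serve the guide flows that come from outside $H$ at no extra cost.

The construction is as follows. If $H$ is an edge $e$, it has no cores, and $e$ is a free passage if $\ell_e\le2\alpha$. If $H=A\parallel B$, we keep all objects of $A$ and $B$. If $H=A\circ B$, we keep the cores and pools of $A$ and $B$ and take three steps:
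\begin{enumerate}
\item Remove the pool $(A,B)$ from the free passages of $B$, and the pool $(B,A)$ from those of $A$, as specified in Lemma~\ref{lem:select} below.
\item Join the $i$-th shortest remaining passage of $A$ to the $i$-th shortest remaining passage of $B$, for every $i$ for which both exist. Discard unmatched passages.
\item Let $h=(F_H-c_A-c_B)^+$. A joined passage of length at most $2\alpha$ becomes a free passage of $H$. A longer one becomes a core with birthplace $H$ if $i\le h$, and is discarded if $i>h$.
\end{enumerate}

\prt{2} The pool $(A,B)$ must be cheap for the cores in $A$, and it must leave enough cheap passages for later cores. By \eqref{eq:two}, the guide sends two units of flow from $A$ through $B$ for each core in $A$. This slack lets us meet both requirements. Here and below, terms with $w_e=0$ are omitted.

\begin{lemma}\label{lem:select}
Let $A$ and $B$ be the children, in either order, of a series component $H$, and suppose that both satisfy (I1) and (I2). We can compute a set of $c_A$ free passages of $B$, the pool $(A,B)$, with the following properties.
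\begin{itemize}
\item[(a)] Every passage in the pool has length at most $2\beta$.
\item[(b)] Let $j\le c_A$ be a positive integer. Let $0\le w'_e\le w_e$ for $e\in A$, with $w'(A)=2j$. Then the $j$ shortest passages in the pool have total length at most $\sum_{e\in A}(w'_e/w_e)\,\ell_B(y^e)$.
\item[(c)] The list $a'_B$ obtained from $a_B$ by deleting the pool satisfies
\[
\Phi_{a'_B}\Big(\sum_{e\in J}y^e_H\Big)\le\sum_{e\in J}\ell_B(y^e),\qquad\forall J\subseteq E\setminus H .
\]
\end{itemize}
\end{lemma}

Joining passages in sorted order adds the two functions $\Phi$. Together with property (c), this gives the induction step.

\begin{lemma}\label{lem:invariants}
Every component satisfies (I1) and (I2).
\end{lemma}

\prt{3} A core with birthplace $K$ takes part in one pool for each side component of $K$. Any choice of one passage from each of these pools completes it to a path. Let $X$ be the set of all cores. For a pool $p=(A,B)$, let $X_p$ be the set of cores in $A$, and let $a_p$ be the list of lengths in the pool.

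\begin{lemma}\label{lem:hall}
For every $J\subseteq X$, we have $\sum_p\Phi_{a_p}(|J\cap X_p|)\le2\beta|J|$.
\end{lemma}

We now apply Lemma~\ref{lem:pools} with $b=\lambda=2\beta$. It completes the cores to disjoint paths of length at most $4\alpha+4\beta$. These paths are disjoint from the free passages of $G$, which have length at most $2\alpha$. By (I1), there are at least $k$ paths in total. This proves Theorem~\ref{thm:round}.

As a first consequence, the gap in Example~\ref{ex:gap} becomes a constant when the underlying flow is integral.

\begin{corollary}\label{cor:decomp}
If an integral feasible flow is a nonnegative combination of paths of length at most $T$, then it is a sum of disjoint paths of length at most $8T$.
\end{corollary}

\section{Approximation Schemes}\label{sec:scheme}

This section gives a dynamic program that is nearly exact. The constant-factor algorithm will use it on components that carry $O(\log n)$ paths. There we also need to control the total length.

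\begin{theorem}\label{thm:scheme}
Let $0<\eps\le1$. Up to factors polynomial in the input size and $1/\eps$, the following running times can be achieved.
\begin{itemize}
\item[(a)] In time $(k+1)^{O(\log n\,\log(n/\eps)/\eps)}$, we can compute $k$ disjoint paths of length at most $(1+\eps)\OPT$.
\item[(b)] In time $\exp\big(O(\sqrt{k\log n/\eps})\big)$, we can compute a collection of solutions, each consisting of $k$ disjoint paths, with the following property. If some $k$ disjoint paths have maximum length $M$ and total length $L$, then some solution in the collection has maximum length at most $(1+\eps)M$ and total length at most $(1+\eps)L$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{apx:scheme}. We rebuild $G$ by a recursion of depth $O(\log n)$ and record only rounded multisets of lengths. For (a), we round geometrically. For (b), we round in units proportional to the total length used in the current piece. A rounded multiset is then a partition of an integer of size $O(k\log n/\eps)$. The number of such partitions is polynomial for fixed $\eps$ and $k=O(\log n)$.

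\section{Computing a Constant-Factor Approximation}\label{sec:constant}

We now state the main result.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, min-max disjoint paths in series-parallel networks has a deterministic polynomial-time $(36+\eps)$-approximation.
\end{theorem}

By Theorem~\ref{thm:round}, it suffices to find an integral flow of value $k$ with a good guide. Firstly, we solve a strengthened relaxation. Secondly, we round it to an integral flow whose length in each heavily used component is at most a constant times the fractional value there. Finally, we show that such a flow has a guide. The proofs of the lemmas are in Appendix~\ref{apx:constant}.

We assume that $1/\eps$ is a positive integer and prove the ratio $36+O(\eps)$. The case $\OPT=0$ is a maximum flow problem. Otherwise, one of polynomially many numbers $T=(1+\eps)^i\ell_e$ satisfies $\OPT\le T\le(1+\eps)\OPT$. We try all of them and keep the best solution found, so we may assume that $T$ is correct.

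Divide all lengths by $(1+\eps)^3T$ and round them up to multiples of $\eps/(8n)$. From now on, $\ell$ denotes the new lengths. The paths of an optimal solution now have length at most
\begin{equation}\label{eq:norm}
(1+\eps)^{-3}+\eps/8\le(1+\eps)^{-2}.
\end{equation}
A path of new length $\lambda$ has original length at most $(1+\eps)^4\lambda\,\OPT$. Call a passage \emph{short} if its length is at most $1$. We set
\[
I=\lceil\log_{1+\eps}k\rceil,\qquad g=(I+1)/\eps,\qquad \bar g=2g(1+1/\eps),\qquad \rho=(2+\eps)(1+\eps).
\]
If $k\le g$, Theorem~\ref{thm:scheme}(b) gives a $(1+\eps)$-approximation in polynomial time. We therefore assume that $k>g$.

\prt{1} For each component $H$ and each integer $1\le j\le\bar g$, apply Theorem~\ref{thm:scheme}(b) to $H$ with $j$ paths. Since $\bar g=O(\eps^{-3}\log n)$, the exponential factor is $n^{O(1/\eps^2)}$. Among the solutions returned that consist of short passages, let $S_H(j)$ have the least total length, and denote this length by $\sigma_H(j)$. Put $\sigma_H(j)=\infty$ if there is no such solution. Also put $S_H(0)=\emptyset$ and $\sigma_H(0)=0$.

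Let $\hat\psi_H:[0,\infty)\to[0,\infty]$ be the lower convex envelope of the finite points $(j,\sigma_H(j))$, with value $\infty$ beyond the last one. If $\hat\psi_H(2g)=\infty$, put $\psi_H=\hat\psi_H$. Otherwise, let $\psi_H$ agree with $\hat\psi_H$ on $[0,2g]$ and continue linearly with slope $\hat\psi_H(2g)-\hat\psi_H(2g-1)$. The function $\psi_H$ is convex, nondecreasing and piecewise linear, with integer breakpoints and $\psi_H(0)=0$.

\begin{lemma}\label{lem:psi}
The function $\psi_H$ has the following properties.
\begin{itemize}
\item[(a)] If $H$ has $j$ disjoint passages of length at most $(1+\eps)^{-2}$ each and of total length $L$, then $\psi_H(j)\le(1+\eps)^2L$.
\item[(b)] If $j\le2g$ is an integer and $\psi_H(j)<\infty$, then we can compute an integral feasible flow in $H$ of value $j$ and length at most $\psi_H(j)$. Its support lies in the union of two collections of disjoint short passages of $H$.
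\end{itemize}
\end{lemma}

For a flow $y$, define $\Psi_e(y)=\psi_e(y_e)$ for an edge $e$. For a component $H$ with children $A$ and $B$, define
\[
\Psi_H(y)=\max\{\psi_H(y_H),\ \Psi_A(y)+\Psi_B(y)\}.
\]
The function $\Psi_H$ is convex and $\Psi_H(0)=0$. Moreover, $\Psi_H(y)\ge\sum_Z\psi_Z(y_Z)$ for any family of disjoint components $Z\subseteq H$.

Next, we define integers $\kappa_H$ from the bottom up. Consider the feasible flows $y$ in $H$ with $\Psi_H(y)\le y_H$ and $y_K\le\kappa_K$ for all components $K\subsetneq H$. Let $\kappa_H$ be the integer part of the largest value of such a flow. Our relaxation asks for weights $\mu_P\ge0$ on the short paths such that the flow $x=\sum_P\mu_P\chi_P$ satisfies
\begin{equation}\tag{LP}\label{eq:LP}
x_G=k,\qquad x_H\le\kappa_H,\qquad \Psi_H(x)\le x_H,\qquad\text{for all components }H .
\end{equation}
The flow $x$ is feasible because $\kappa_e\le1$ for every edge.

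\begin{lemma}\label{lem:LP}
The program \eqref{eq:LP} has a solution. The numbers $\kappa_H$ and a solution with polynomial support can be computed in polynomial time.
\end{lemma}

\prt{2} Fix such a solution. A component $H$ is \emph{large} if $x_H>g$, and \emph{small} otherwise. Thus, $G$ is large and every edge is small. The family $\Zs$ of maximal small components partitions $E$. By \eqref{eq:flow}, the parent of each $Z\in\Zs$ is a large parallel component.

\begin{lemma}\label{lem:flow}
We can compute in polynomial time an integral feasible flow $F$ of value $k$ such that:
\begin{itemize}
\item[(a)] $\ell_H(F)\le\rho\,x_H$ for every large component $H$;
\item[(b)] in each $Z\in\Zs$, the support of $F$ lies in the union of two collections of disjoint short passages of $Z$.
\end{itemize}
\end{lemma}

As in Example~\ref{ex:gap}, rounding $x_H$ up to the next integer can be very expensive. The bound $x_H\le\kappa_H$ guarantees an affordable way to round up, but that way may use sub-components that $x$ avoids. We therefore allow $F$ to exceed $x$ by one more unit each time the value of $x$ drops to a lower geometric scale along the tree. The total excess is at most $I+1$. It is negligible in large components, and Lemma~\ref{lem:psi}(b) handles the small ones.

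\prt{3} It remains to route the length of $F$.

\begin{lemma}\label{lem:guide}
Any integral feasible flow with properties (a) and (b) of Lemma~\ref{lem:flow} has a $(2\rho+2,\,3)$-guide.
\end{lemma}

Inside a small component, the guide follows the short passages from (b). Outside it, we use Lemma~\ref{lem:prefix}. Given a priority order on $\Zs$, each $Z$ takes unused short paths of $\mu$ that come as close to $Z$ as possible. If earlier requests have used up a component around $Z$, then they have already paid for all of the length of $x$ there. We may then route through a second copy of $x$ in that component, which at most doubles the cost of every prefix.

By Lemmas~\ref{lem:LP}--\ref{lem:guide} and Theorem~\ref{thm:round}, we obtain $k$ disjoint paths of length at most $4(2\rho+2)+12=8\rho+20$. Their original lengths are at most
\[
(8\rho+20)(1+\eps)^4\,\OPT=(36+O(\eps))\,\OPT .
\]
This proves Theorem~\ref{thm:main}.

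Finally, we turn to trains. The reduction theorem of \cite{bhaskar} turns an $r$-approximation for min-max disjoint paths into a $\max\{r,1+\eps\}$-approximation for train routing, with overhead polynomial in the input size and $1/\eps$. The reduction attaches a series of bundles of parallel edges at the source, so it keeps the network series-parallel. Theorems~\ref{thm:scheme} and~\ref{thm:main} therefore give the following.

\begin{corollary}
For every fixed $\eps>0$, train routing in series-parallel networks has a polynomial-time $(36+\eps)$-approximation and a quasi-polynomial-time $(1+\eps)$-approximation.
\end{corollary}

\section{Concluding Remarks}
We have shown that min-max disjoint paths and train routing can be approximated within a constant factor on series-parallel networks. Unless $\mathsf{NP}\subseteq\mathsf{QP}$, this separates series-parallel networks from general acyclic networks. Under the same assumption, Theorem~\ref{thm:scheme}(a) shows that neither problem is APX-hard on series-parallel networks.

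We have not obtained a polynomial-time approximation scheme for arbitrary $k$, and we have not tried to optimize the constant $36$. It would also be interesting to determine the best constant in Corollary~\ref{cor:decomp}, and to extend Theorem~\ref{thm:round} to acyclic networks of bounded treewidth.

\newpage
\appendix

\section{Proofs for Section \ref{sec:sorting}}\label{apx:sorting}

\pf{Lemma \ref{lem:prefix}} Suppose that $\mathcal{V}$ does not meet the closed convex set $\{v:v\le b\}$. By strict separation, there is $\pi\ge0$ with $\pi\cdot(v-b)>0$ for all $v\in\mathcal{V}$. Number the agents so that $\pi_1\ge\dots\ge\pi_m$, and put $\pi_{m+1}=0$. The vector $v$ given for this ordering satisfies
\[
\pi\cdot(v-b)=\sum_{j=1}^m(\pi_j-\pi_{j+1})\sum_{i\le j}(v_i-b_i)\le0,
\]
which is a contradiction. \QEDA

\pf{Lemma \ref{lem:list}} Keep only the first $\lceil x(X)\rceil$ entries. Let $\mathcal{V}$ be the polytope of cost vectors $(\sum_i\xi_{e,i}a(i))_{e\in X}$, where $\xi\ge0$ satisfies the first two conditions. Given an ordering, let each agent in turn take the cheapest mass still available. A prefix $J$ then pays exactly $\Phi_a(x(J))\le b(J)$. The claim follows from Lemma~\ref{lem:prefix}. \QEDA

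\pf{Lemma \ref{lem:pools}} Let $\mathcal{Q}$ be the polytope of vectors $z=(z_{p,i})$, indexed by $p$ and $i\in X_p$, that satisfy
\begin{equation}\label{eq:perm}
z_p(S)\ge\Phi_{a_p}(|S|)\quad\forall S\subseteq X_p,\qquad\text{with equality for }S=X_p .
\end{equation}
Given an ordering of $X$, hand out the entries of each list in that order. This gives a point of $\mathcal{Q}$ in which a prefix $J$ pays $\sum_p\Phi_{a_p}(|J\cap X_p|)\le b|J|$. By Lemma~\ref{lem:prefix}, the polytope
\[
\mathcal{Q}'=\Big\{z\in\mathcal{Q}:\ \sum_{p:\,i\in X_p}z_{p,i}\le b\quad\forall i\in X\Big\}
\]
is nonempty. The constraints \eqref{eq:perm} can be separated by sorting, so we can compute a vertex $z$ of $\mathcal{Q}'$ in polynomial time \cite{gls}.

Fix $p$, and call $S$ \emph{tight} if it satisfies \eqref{eq:perm} with equality. Since $\Phi_{a_p}$ is convex, the function $S\mapsto\Phi_{a_p}(|S|)$ is supermodular. Hence tight sets are closed under union and intersection. Sort $X_p$ in increasing order of $z_{p,i}$, and let $\emptyset=S_0\subsetneq\dots\subsetneq S_m=X_p$ be the tight prefixes. If a set of size $j$ is tight, then so is the prefix of size $j$. Therefore this chain of tight sets is maximal.

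Call the sets $S_r\setminus S_{r-1}$ the \emph{blocks} of $p$. Every tight set $S$ is a union of blocks, since otherwise some $(S\cap S_r)\cup S_{r-1}$ would refine the chain. Give block $S_r\setminus S_{r-1}$ the entries of $a_p$ in positions $|S_{r-1}|+1,\dots,|S_r|$. Every member $i$ of this block satisfies
\begin{equation}\label{eq:block}
z_{p,i}=z_p(S_{r-1}\cup\{i\})-z_p(S_{r-1})\ge a_p(|S_{r-1}|+1).
\end{equation}

Consider the bipartite incidence graph between the agents and the blocks of all lists. Suppose that it has a cycle. Add $\theta$ and $-\theta$ alternately to the coordinates of $z$ along the cycle. This preserves every block sum and every agent's total. It therefore stays in $\mathcal{Q}'$ for small $\theta$ of either sign, which is impossible at a vertex. Hence the graph is a forest.

Root each tree at an agent. In each block, give the smallest entry to the parent agent, and distribute the other entries arbitrarily among the other members. By \eqref{eq:block}, agent $i$ receives at most $z_{p,i}$ from each of its child blocks, and $z\ge0$. It has at most one parent block, from which it receives at most $\lambda$. Its total is at most $b+\lambda$. \QEDA

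\section{Proofs for Section \ref{sec:round}}\label{apx:round}

\pf{Lemma \ref{lem:select}} Assume that $c_A\ge1$, since otherwise the empty pool works by (I2). By (I2) for $B$ and Lemma~\ref{lem:list}, there are numbers $\xi_{e,i}\ge0$, for $e\notin B$, with
\[
\sum_i\xi_{e,i}=y^e_B,\qquad\sum_e\xi_{e,i}\le1,\qquad\sum_i\xi_{e,i}a_B(i)\le\ell_B(y^e).
\]
The total mass is at most $n$, so we can find them by a linear program on the first $n$ entries. We have $y^e_B=w_e$ for $e\in A$, and $y^e_B=y^e_H$ for $e\notin H$. For $0<s\le w(A)$, define
\[
Y(i)=\sum_{i'\le i}\sum_{e\in A}\xi_{e,i'},\qquad i(s)=\min\{i:Y(i)\ge s\},\qquad Q(s)=a_B(i(s)).
\]
The function $Q$ is nondecreasing. By \eqref{eq:two}, $w(A)\ge2c_A$. We choose as the pool the entries in positions $i(1),\dots,i(c_A)$. These positions are distinct, because $Y$ increases by at most $1$ in each step.

(a) We have
\[
Q(c_A)\,\frac{w(A)}2\le\int_{c_A}^{w(A)}Q(s)\,ds\le\sum_{e\in A}\ell_B(y^e)\le\beta w(A).
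\]
Hence each chosen entry is at most $2\beta<2\alpha$. In particular, it belongs to a free passage and is not a padding entry.

(b) The masses $\sum_{e\in A}(w'_e/w_e)\xi_{e,i}$ sum to $2j$, and they are bounded by the masses $\sum_{e\in A}\xi_{e,i}$ that define $Q$. Their cost is therefore at least $\int_0^{2j}Q$. Since $j+1\le2j$,
\[
\sum_{r=1}^jQ(r)\le\int_1^{j+1}Q(s)\,ds\le\int_0^{2j}Q(s)\,ds\le\sum_{e\in A}\frac{w'_e}{w_e}\,\ell_B(y^e).
\]

(c) Fix $J\subseteq E\setminus H$, and put $Y_J(i)=\sum_{i'\le i}\sum_{e\in J}\xi_{e,i'}$. At most $Y(i)$ of the first $i$ positions belong to the pool. So at least $i-Y(i)\ge Y_J(i)$ of them remain. Consequently, $Y_J(i)\ge s>0$ implies $a'_B(\lceil s\rceil)\le a_B(i)$. Take the least such $i$ for each $s$, and integrate over $0<s\le\sum_{e\in J}y^e_H$. This gives
\[
\Phi_{a'_B}\Big(\sum_{e\in J}y^e_H\Big)\le\sum_{e\in J}\sum_i\xi_{e,i}a_B(i)\le\sum_{e\in J}\ell_B(y^e).
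\]
\QEDA

\pf{Lemma \ref{lem:invariants}} We use induction on the decomposition tree.

\emph{Single edge.} Let $H=\{f\}$. If $F_f=1$ and $\ell_f>0$, then $\ell_fw_f\le\ell(y^f)\le\beta w_f$, so $\ell_f\le\beta$. Thus, $f$ is free whenever $F_f=1$, and (I1) holds. For $x\le1$, we have $\Phi_H(x)=x\min\{\ell_f,2\alpha\}$. Since $\sum_ey^e$ is feasible, (I2) holds.

\emph{Parallel composition.} Let $H=A\parallel B$. Merging the lists gives $\Phi_H(x+x')\le\Phi_A(x)+\Phi_B(x')$. Invariant (I2) follows from $y^e_H=y^e_A+y^e_B$. Invariant (I1) follows from $c_H=c_A+c_B$ and
\[
(F_H-c_H)^+\le(F_A-c_A)^++(F_B-c_B)^+ .
\]

\emph{Series composition.} Let $H=A\circ B$, and let $a'_A$ and $a'_B$ be the lists after the pools are removed. By construction,
\[
a_H(i)=\min\{2\alpha,\ a'_A(i)+a'_B(i)\}\qquad\text{for all }i .
\]
This also holds when one of the two entries is padding. Hence $\Phi_H\le\Phi_{a'_A}+\Phi_{a'_B}$, and (I2) follows from Lemma~\ref{lem:select}(c), applied to both pools.

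For (I1), recall that $h=(F_H-c_A-c_B)^+$ and $F_A=F_B=F_H$. If $h>0$, then at least $h$ of the $F_B-c_B$ shortest free passages of $B$ lie outside the pool. So in all cases, at least $h$ free passages of $B$ remain, and
\[
\Phi_{a'_B}(h)\le\Phi_B\big((F_B-c_B)^+\big).
\]
The same holds for $A$. Suppose that $d$ of the first $h$ joined passages become cores. Each has length in $(2\alpha,4\alpha]$. The other $h-d$ are free, and $(F_H-c_H)^+=h-d$. Therefore,
\begin{align*}
2\alpha c_H+\Phi_H(h-d)&\le2\alpha(c_A+c_B)+\Phi_{a'_A}(h)+\Phi_{a'_B}(h)\\
&\le\ell_A(F)+\ell_B(F)=\ell_H(F).
\end{align*}
All new pools, cores and free passages are made from distinct free passages of $A$ and $B$. Hence all objects remain disjoint. \QEDA

\pf{Lemma \ref{lem:hall}} We give each core $\tau$ masses $w^\tau_e\ge0$ on the edges of its birthplace, such that
\[
\sum_ew^\tau_e=2\quad\forall\tau,\qquad\sum_\tau w^\tau_e\le w_e\quad\forall e .
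\]
This can be done greedily from the bottom up. When we treat the cores born at $K$, only cores inside $K$ have taken mass from $K$, and $2c_K\le w(K)$ by \eqref{eq:two}.

Fix $J\subseteq X$ and a pool $p=(A,B)$ with $J\cap X_p\ne\emptyset$. Apply Lemma~\ref{lem:select}(b) with $w'=\sum_{\tau\in J\cap X_p}w^\tau$. This gives
\[
\Phi_{a_p}(|J\cap X_p|)\le\sum_{\tau\in J\cap X_p}\sum_e\frac{w^\tau_e}{w_e}\,\ell_B(y^e).
\]
Now sum over $p$. For a fixed core $\tau$, the components $B$ that occur are the side components of its birthplace, and these are disjoint. So $\tau$ contributes at most $\sum_e(w^\tau_e/w_e)\,\ell(y^e)\le2\beta$. \QEDA

\pf{Corollary \ref{cor:decomp}} The case $T=0$ is trivial, so scale to $T=1$. Let $F=\sum_P\mu_P\chi_P$ have value $k\ge1$. Restrict the network to the support of $F$, which is again series-parallel. For $\alpha>1$, put
\[
y^e=\frac{\ell_e}{\alpha}\sum_{P\ni e}\mu_P\chi_P .
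\]
This flow passes through $e$, has value $w_e$, and has length at most $w_e$. Also, $\sum_ey^e=\sum_P\mu_P\ell(P)\chi_P/\alpha\le F$. Thus we have an $(\alpha,1)$-guide.

Theorem~\ref{thm:round} gives $k$ disjoint paths of length at most $4\alpha+4$. They sum to $F$, since the difference is a flow of value zero. There are only finitely many decompositions, so letting $\alpha\to1$ gives the bound $8$. \QEDA

\section{Proofs for Section \ref{sec:scheme}}\label{apx:scheme}

\pf{Theorem \ref{thm:scheme}} \emph{Clusters.} A \emph{closed cluster} is a component $H$. A solution for it is a collection of at most $k$ disjoint passages of $H$.

An \emph{open cluster} is a pair $(H,K)$ of components with $K\subsetneq H$. Its edge set is $H\setminus K$. A solution for it is a collection of at most $k$ disjoint members. Each member is either a passage of $H$ that avoids $K$, or a frame of $K$ in the network $H$. Members of the second kind are \emph{flagged}, and they may be empty.

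The \emph{profile} of a solution is the multiset of the lengths of its members, each recorded with its flag. We use two operations.
\begin{itemize}
\item \emph{Wrapping.} If $H$ has children $K$ and $K'$, the closed cluster $K'$ yields the open cluster $\mathrm{wr}(K')=(H,K)$. If $H$ is a series component, all members become flagged. If $H$ is a parallel component, they stay unflagged, and any number of empty flagged members are added.
\item \emph{Substitution.} Clusters $(H,K)$ and $K$ yield $(H,K)\odot K=H$. Clusters $(H,K)$ and $(K,K')$ yield $(H,K)\odot(K,K')=(H,K')$. The flagged members of the first solution are matched bijectively with all members of the second. Each matched pair is united and takes the flag of its second part. The unflagged members of the first solution are kept.
\end{itemize}
In both cases, the solutions of the resulting cluster are exactly the collections of at most $k$ members that arise in this way.

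\emph{A recursion of logarithmic depth.} Let $H$ be a closed cluster with $|H|\ge2$. Choose a minimal component $K\subseteq H$ with $|K|>|H|/2$, and let $K_1$ and $K_2$ be its children. Then
\[
H=(H,K)\odot\big(\mathrm{wr}(K_2)\odot K_1\big),
\]
and each of the three parts has at most $|H|/2$ edges.

Let $(H,K)$ be an open cluster with $N$ edges. Choose the minimal component $U$ with $K\subseteq U\subseteq H$ and $|H\setminus U|\le N/2$. Then $U\ne K$. Let $U_1\supseteq K$ and $U_2$ be the children of $U$. Then
\[
(H,K)=(H,U)\odot\big(\mathrm{wr}(U_2)\odot(U_1,K)\big).
\]
The parts $(H,U)$ and $(U_1,K)$ have at most $N/2$ edges, and $U_2$ is a closed cluster with at most $N$ edges.

In both formulas, parts without edges are omitted. The size halves within two rounds of splitting. We thus obtain an \emph{assembly tree} for $G$ with $O(n)$ nodes and $D=O(\log n)$ levels. Its leaves are single edges, and the clusters on each level are disjoint.

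\emph{The dynamic program.} A profile is \emph{bounded by} a profile $R$ if its entries can be matched bijectively to entries of $R$ that are at least as large and have the same flags. Let $\Ss$ be a family of profiles with at most $k$ entries that is closed under taking sub-multisets. For each cluster in the assembly tree, we store some profiles $R\in\Ss$, each with one solution whose profile is bounded by $R$.

At a leaf, we store every $R\in\Ss$ that bounds the profile of one of its two solutions. At an inner node, we store $R$ if the operation at that node, applied to stored profiles of the children, can produce a profile bounded by $R$. Applying the same operation to the stored solutions gives a solution to store with $R$.

For wrapping, this test is done by sorting. For substitution, consider a triple $(R_1,R_2,R)$. One entry of $R$ must bound either an unflagged entry of $R_1$, or the sum of a flagged entry of $R_1$ and an entry of $R_2$, with the correct flag. We try all choices, delete the entries used, and recurse. All triples that occur lie in $\Ss^3$. With memoization, the whole program runs in time polynomial in $|\Ss|$ and the input size. We return the stored solutions for $G$ that have $k$ paths.

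Fix $k$ disjoint paths. They induce a solution in every cluster $\Gamma$ of the assembly tree, and these solutions are related by the two operations. Define profiles $R_\Gamma$ from the bottom up: apply the same operation, with the same matching, to the profiles of the children, and round every entry up as specified below. At a leaf, round up the true profile. If every $R_\Gamma$ lies in $\Ss$, then by induction every $R_\Gamma$ is stored. It remains to choose the rounding and $\Ss$.

\emph{Part (a).} Fix an optimal solution, and guess the largest length $T$ of an edge in it. Then $T\le\OPT\le nT$, and we may assume that $T>0$. Put $\eta=\eps/D$. Round up to the grid that consists of $0$ and the numbers $(\eps T/n)(1+\eta)^i$ for $i\ge0$.

At a leaf, rounding adds at most $\eps T/n$ or multiplies by at most $1+\eta$. At any other node, it multiplies by at most $1+\eta$. So every entry is at most
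\[
(1+\eta)^D(\OPT+\eps T)\le e^{\eps}(1+\eps)\OPT\le6nT .
\]
Let $\Ss$ consist of all profiles with at most $k$ entries from the grid that do not exceed $6nT$. There are $O(\log(n/\eps)/\eta)$ such grid values, so $|\Ss|\le(k+1)^{O(\log n\log(n/\eps)/\eps)}$. Rescaling $\eps$ by a constant proves (a).

\emph{Part (b).} Fix $k$ disjoint paths with maximum length $M$ and total length $L$. Let $L_\Gamma$ be their total length in the edges of $\Gamma$, and put $\eta=\eps/(kD)$. If $L_\Gamma=0$, all entries are zero, and we put $u_\Gamma=0$ and do not round. Otherwise, round up to multiples of the power of two $u_\Gamma\in(\eta L_\Gamma/2,\ \eta L_\Gamma]$.

An entry of $R_\Gamma$ exceeds the true length by at most the sum of $u_{\Gamma'}$ over the subtree of $\Gamma$. Since clusters on one level are disjoint, this sum is at most $D\eta L_\Gamma=\eps L_\Gamma/k$. Thus the entries of $R_\Gamma$ sum to at most $(1+\eps)L_\Gamma\le4u_\Gamma/\eta$. At the root, they sum to at most $(1+\eps)L$, and each is at most $M+\eps L/k\le(1+\eps)M$.

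Let $\ell_{\min}$ be the least positive edge length. Let $\Ss$ consist of the profiles with at most $k$ entries that are either all zero, or are multiples of a common power of two $u\in[\eta\ell_{\min}/2,\ \eta\,\ell(E)]$ with sum at most $4u/\eta$. There are polynomially many choices of $u$. Given $u$, a profile is specified by the numbers of flagged and unflagged zeros and by two partitions of integers not exceeding $4/\eta$. An integer $N$ has $\exp(O(\sqrt N))$ partitions \cite{hardy}. So, up to a polynomial factor, $|\Ss|\le\exp(O(\sqrt{k\log n/\eps}))$. \QEDA

\section{Proofs for Section \ref{sec:constant}}\label{apx:constant}

\pf{Lemma \ref{lem:psi}} (a) Suppose first that $j\le\bar g$. Theorem~\ref{thm:scheme}(b) returns $j$ short passages of total length at most $(1+\eps)L$. Hence $\psi_H(j)\le\hat\psi_H(j)\le(1+\eps)L$.

Now let $j>\bar g$. The same argument, applied to the $\bar g$ shortest of the $j$ passages, gives $\hat\psi_H(\bar g)\le(1+\eps)L\bar g/j$. By convexity, every slope of $\psi_H$ is at most
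\[
\frac{\hat\psi_H(\bar g)}{\bar g-2g}=\frac{(1+\eps)\hat\psi_H(\bar g)}{\bar g}\le\frac{(1+\eps)^2L}{j}.
\]
The claim follows from $\psi_H(0)=0$.

(b) The point $(j,\psi_H(j))$ is a convex combination of two points $(j_1,\sigma_H(j_1))$ and $(j_2,\sigma_H(j_2))$. The same combination of the flows of $S_H(j_1)$ and $S_H(j_2)$ is feasible, has value $j$, and has length $\psi_H(j)$. Take an integral minimum cost flow of value $j$ on the edges of these two collections. \QEDA

\pf{Lemma \ref{lem:LP}} Let $F^*$ be the flow of an optimal solution. By \eqref{eq:norm}, Lemma~\ref{lem:psi}(a) and induction on $H$,
\[
\Psi_H(F^*)\le(1+\eps)^2\ell_H(F^*)\le F^*_H .
\]
Since $F^*_H$ is an integer, a second induction gives $F^*_H\le\kappa_H$. The optimal paths are short, so they form a solution of \eqref{eq:LP}.

An upper bound on $\Psi_H$ can be written with polynomially many linear constraints, using one auxiliary variable for each component. So each $\kappa_H$ is obtained from a linear program. To represent $\mu$, take one copy of each vertex for each multiple of $\eps/(8n)$ in $[0,1]$, recording the length traveled so far. The short paths of $G$ correspond to the source-sink paths of this expanded acyclic network. Thus \eqref{eq:LP} is a linear program of polynomial size, and a path decomposition of its solution gives $\mu$. \QEDA

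\pf{Lemma \ref{lem:flow}} Put $\lev(H)=\lceil\log_{1+\eps}x_H\rceil\in\{1,\dots,I\}$ for large $H$, and $\lev(Z)=0$ for $Z\in\Zs$. Levels do not increase as we go down the tree. Among these components, call $H$ a \emph{checkpoint} if $H=G$ or if its level is lower than that of its parent. Every $Z\in\Zs$ is a checkpoint. For a checkpoint $H$, define the integer
\[
q_H=\min\{\kappa_H,\ \lceil x_H\rceil+I-\lev(H)\}.
\]
Then $x_H\le q_H\le x_H+I+1=x_H+\eps g$. In particular, $q_H\le(1+\eps)x_H$ if $H$ is large, and $q_Z\le2g$ for $Z\in\Zs$.

A \emph{coarse flow} in a large component $H$ is a flow $y$ in the network obtained from $H$ by replacing each $Z\in\Zs$ with a single edge. It is \emph{admissible} if $y_K\le q_K$ for every checkpoint $K\subseteq H$. Its \emph{cost} is $\sum_{Z\in\Zs,\,Z\subseteq H}\psi_Z(y_Z)$.

\emph{Claim.} Every large checkpoint $H$ has an admissible coarse flow of value $q_H$ and cost at most $x_H+q_H$.

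To prove the claim, take the flow that defines $\kappa_H$ and scale it down to a flow $r$ of value $q_H$. By convexity, $\Psi_H(r)\le q_H$. Also, $r_K\le\kappa_K$ for all $K\subseteq H$. We build a flow $\delta$ in $H$ from the top down, such that
\[
\delta_H=q_H-x_H,\qquad 0\le\delta_K\le(r_K-x_K)^+\quad\forall K\subseteq H .
\]
At a series component, we copy the value to both children. At a parallel component $K=A\parallel B$, a suitable split exists because $(r_K-x_K)^+\le(r_A-x_A)^++(r_B-x_B)^+$.

Put $y=x+\delta$ in $H$. Then $y_K\le\max\{x_K,r_K\}\le\kappa_K$. A checkpoint $K\subsetneq H$ has $\lev(K)\le\lev(H)-1$, and so
\[
y_K\le x_K+\delta_H\le x_K+I-\lev(H)+1\le\lceil x_K\rceil+I-\lev(K).
\]
Thus $y$ is admissible. Since each $\psi_Z$ is nonnegative and nondecreasing, the cost of $y$ is at most
\[
\sum_{Z\subseteq H}\big(\psi_Z(x_Z)+\psi_Z(r_Z)\big)\le\Psi_H(x)+\Psi_H(r)\le x_H+q_H .
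\]
This proves the claim.

The flow $x$ gives an admissible coarse flow in $G$ of value $k$ and finite cost. Let $\bar F$ be a cheapest admissible coarse flow of value $k$. A bound $q_K$ can be modeled by an edge of capacity $q_K$ in series with $K$. A convex cost with integer breakpoints can be modeled by parallel unit edges. So this is a minimum cost flow problem with integer capacities, and we can compute an integral $\bar F$ in polynomial time.

Let $H$ be a large checkpoint. The restriction of $\bar F$ to $H$ is a cheapest admissible coarse flow of value $\bar F_H$ in $H$, since otherwise we could replace it by a cheaper one. Scaling the flow of the claim by $\bar F_H/q_H\le1$ shows that this restriction costs at most $x_H+q_H\le(2+\eps)x_H$.

In each $Z\in\Zs$, we have $\bar F_Z\le2g$ and $\psi_Z(\bar F_Z)<\infty$. Use Lemma~\ref{lem:psi}(b) to realize the value $\bar F_Z$ in $Z$. This gives an integral feasible flow $F$ of value $k$ with property (b). It satisfies $\ell_H(F)\le(2+\eps)x_H$ at every large checkpoint.

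Finally, let $K$ be any large component, and let $H$ be the smallest checkpoint containing $K$. They have the same level, so $x_H\le(1+\eps)x_K$. Hence $\ell_K(F)\le\ell_H(F)\le\rho\,x_K$. \QEDA

\pf{Lemma \ref{lem:guide}} Put $\alpha=2\rho+2$, $\gamma=\rho/\alpha$ and $w_e=\ell_eF_e/\alpha$. By property (a),
\begin{equation}\label{eq:dom}
w(H)\le\gamma x_H\qquad\text{for every large }H .
\end{equation}
A \emph{frame flow of mass $\delta$} for $Z\in\Zs$ consists of a flow of value $\delta$ in each side component of $Z$.

\emph{Step 1: there are frame flows $f^Z$ of mass $w(Z)$, for $Z\in\Zs$, with $\sum_Zf^Z\le\gamma x$.}

Put $w^\circ(H)=w(H)$ for large $H$, and $w^\circ(H)=0$ for small $H$. From the top down, we choose values $f^Z_H\ge0$ for the members $Z\in\Zs$ disjoint from $H$, such that
\begin{equation}\label{eq:room}
w^\circ(H)+\sum_Zf^Z_H\le\gamma x_H .
\end{equation}
At the root, this is \eqref{eq:dom}.

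Let $H$ be a series component with children $A$ and $B$, in either order. Put $f^Z_A=f^Z_H$ for $Z$ disjoint from $H$, and $f^Z_A=w(Z)$ for $Z\subseteq B$. If $H$ is large, both children are large and $B$ is a union of members of $\Zs$. If $H$ is small, no member of $\Zs$ lies in $B$. In both cases, the two sides of \eqref{eq:room} are the same for $A$ as for $H$.

Let $H=A\parallel B$. The numbers $\gamma x_A-w^\circ(A)$ and $\gamma x_B-w^\circ(B)$ are nonnegative by \eqref{eq:dom}. Their sum is at least $\gamma x_H-w^\circ(H)\ge\sum_Zf^Z_H$. Split each $f^Z_H$ between $A$ and $B$ in proportion to these two numbers. Give the value zero in $A$ to each $Z\subseteq B$, and vice versa. Then \eqref{eq:room} holds for both children.

The values on the edges are the required frame flows.

\emph{Step 2: there are frame flows $h^Z$ of mass $w(Z)$ with $\sum_Zh^Z\le2\gamma x$ and $\ell(h^Z)\le2w(Z)$ for every $Z$.}

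The families that satisfy the mass and capacity conditions form a polytope. By Lemma~\ref{lem:prefix}, it suffices to construct, for each ordering of $\Zs$, one such family in which every prefix has total length at most twice its total mass.

Give each short path $P$ the \emph{residual weight} $\gamma\mu_P$. A component is \emph{exhausted} if no path of positive residual weight meets it. Treat the members $Z$ in the given order. While some of the mass $w(Z)$ is unserved, do the following.
\begin{enumerate}
\item Let $H$ be the smallest component that strictly contains $Z$ and is not exhausted. It exists because the total residual weight is $\gamma k\ge w(G)$ minus the mass served so far, which is positive.
\item Let $U$ be the child of $H$ that contains $Z$. Either $U=Z$, or $U$ is exhausted. In both cases, $H$ is a parallel component.
\item Choose a path $P$ of positive residual weight that meets $H$. Let $\delta$ be the minimum of that weight and the unserved mass of $Z$. Subtract $\delta$ from both.
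\item Add to $h^Z$ the \emph{outer part} $\delta\chi_{P\setminus H}$ and the \emph{inner part}, which is the restriction of $(\delta/w(Z))f^Z$ to the edges of $U$.
\end{enumerate}
Since $H$ is parallel, each side component of $Z$ is either a side component of $H$ or lies in $U$. So the two parts together form a frame flow of mass $\delta$ for $Z$. Each round uses up a path or finishes a member of $\Zs$, so the process ends. The outer parts sum to at most $\gamma x$. By Step 1, so do the inner parts.

Consider the moment when a prefix of total mass $W$ has just been served. The path weight removed so far is $W$. It forms a flow $x'$ with $\ell(x')\le W$, because all of its paths are short. The outer parts so far sum to at most $x'$.

An inner part is zero if $U=Z$, and otherwise it lies in an exhausted component. On every edge of an exhausted component, $x'$ equals $\gamma x$. Hence the inner parts so far also sum to at most $x'$. The prefix therefore has total length at most $2W$, as required.

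\emph{Step 3: the guide.} If $w_e=0$, put $y^e=0$. Otherwise, let $Z\in\Zs$ contain $e$. By property (b), $e$ lies on a short passage $P_e$ from one of the two collections in $Z$. Put
\[
y^e=\frac{w_e}{w(Z)}\,h^Z+w_e\,\chi_{P_e}.
\]
This is a flow of value $w_e$, all of which passes through $e$. Its length is at most $2w_e+w_e=3w_e$.

Summed over $e$, the first terms put at most $2\gamma$ on each edge. In the second terms, a passage $P$ of either collection receives weight at most $\ell(P)/\alpha\le1/\alpha$, and each edge lies on at most two such passages. So every edge carries at most $2\gamma+2/\alpha=1$. Since $\alpha>3$, the family $(y^e)$ is an $(\alpha,3)$-guide. \QEDA

\end{document}
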